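\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Kummer structures in every dimension]{The theorems of Nikulin and Barth on Kummer structures in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
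We study compact K\"ahler holomorphic symplectic orbifolds of dimension $2n$. We prove that such a space has at most $16^n$ isolated singular points, and that it has $16^n$ of them only if it is the Kummer variety of a complex torus. At most $9^n$ of these points have a local group of order $3$, and equality characterizes the generalized Kummer varieties of order $3$. For $n=1$ these are the theorems of Nikulin on $16$ nodes and of Barth on $9$ cusps. The symplectic form is needed: we construct a projective fourfold with trivial canonical class and $352$ singular points, all of the kind found on a Kummer fourfold. We also bound the number of fixed components of a symplectic automorphism of prime order $p$ on a hyperk\"ahler manifold of any deformation type. The bound is attained for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

The quotient of a two-dimensional complex torus by $[-1]$ has $16$ nodes, and its quotient by a symplectic automorphism of order $3$ with a fixed point has $9$ cusps. In both cases the minimal resolution is a K3 surface. Nikulin \cite{NikulinK} and Barth \cite{Barth} showed that the torus can be detected by counting alone: every $16\mathbf{A}_1$- or $9\mathbf{A}_2$-configuration on a K3 surface comes from such a quotient. These two theorems are the basis of the theory of Kummer structures. They turn Shioda's question, whether the K3 surface determines the torus, into a problem on configurations of curves, and this is the form in which Roulleau and Sarti \cite{RS} study it for the order $3$.

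The quotients exist in every dimension. Let $T$ be a complex torus of dimension $2n$ with a holomorphic symplectic form. The \emph{Kummer variety} $T/\langle -1\rangle$ has $16^n$ singular points. If $g$ is a symplectic group automorphism of $T$ with $1+g+g^2=0$, then $T/\langle g\rangle$ has $9^n$ singular points. We call it a \emph{generalized Kummer variety of order $3$}. This leads to the question: \emph{does the number of singular points still force the existence of the torus?}

Torus quotients are characterized by the vanishing of the first two orbifold Chern classes, see \cite{CGG} and the references there. On a surface the second Chern class is computed from the singular points, and this gives a proof of the theorems of Nikulin and Barth, see Roulleau \cite{Roulleau}. In higher dimension isolated points have too large a codimension for that argument to apply.

By a \emph{symplectic orbifold} we mean a connected compact K\"ahler orbifold whose smooth locus has a holomorphic symplectic form. We assume nothing about its fundamental group or its Hodge numbers, and its singular locus may have components of positive dimension. Our main theorem is the following.

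\begin{thm}\label{thm:main}
Let $X$ be a symplectic orbifold of dimension $2n\geq 2$.
\begin{enumerate}
\item $X$ has at most $16^n$ isolated singular points. Equality holds if and only if $X$ is a Kummer variety.
\item $X$ has at most $9^n$ isolated singular points whose local group has order $3$. Equality holds if and only if $X$ is a generalized Kummer variety of order $3$.
\item If $n\geq2$ and $X$ has more than $\frac12 16^n$ isolated singular points, then $X$ is the quotient of a torus by a finite group. This threshold is optimal for every $n\geq2$.
\end{enumerate}
\end{thm}

For surfaces, being symplectic is the same as having trivial canonical class. It is the first property which is responsible for Nikulin's theorem:

\begin{thm}\label{thm:CY}
There is a projective fourfold with trivial canonical class whose singular locus consists of $352>16^2$ points of type $\CC^4/\langle-1\rangle$.
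\end{thm}

Nikulin \cite{NikulinG} also proved that a symplectic automorphism of order $2$, $3$, $5$ or $7$ of a K3 surface has respectively $8$, $6$, $4$ or $3$ fixed points. These four numbers are the integer parts of the following bound for $n=1$.

\begin{thm}\label{thm:aut}
Let $Y$ be an irreducible holomorphic symplectic manifold of dimension $2n$, of any deformation type. The fixed locus of a symplectic automorphism of $Y$ of prime order $p$ has at most
\[
(n+1)\,p^{2n/(p-1)}
\]
connected components. For every $p$, the bound is attained with $n=p-1$.
\end{thm}

The closest earlier result known to us is due to Fu and Menet \cite{FM}. A primitively symplectic orbifold of dimension $4$ (so $h^{2,0}=1$ and the singularities are isolated) has at most $91$ singular points. For that class their bound is better than ours. They use the orbifold Riemann--Roch theorem and an orbifold version of the formula of Hitchin and Sawon \cite{HS}; see also \cite{BS}.

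We also start from the Riemann--Roch formula for $\chi(\OO_X)$. To count points one has to control the sign of all the other terms, including those coming from singularities of positive dimension. For a smooth manifold there is only one term, and Jiang \cite{Jiang}, building on \cite{HS,NW}, wrote it as a sum of squares by means of an identity satisfied by $\td^{1/2}$. We follow his strategy. The identity needed for the other terms is obtained from the dynamical $r$-matrix attached to an automorphism of a Lie algebra by Etingof and Schiffmann \cite{ES} and by Alekseev and Meinrenken \cite{AM}. We give the computation in full. The method requires quotient singularities, and we do not know whether Theorem \ref{thm:main} holds for arbitrary symplectic singularities.

Section 2 recalls the decomposition theorem and the Riemann--Roch formula for symplectic orbifolds. In Section 3 we determine the sign of the terms of that formula. Theorem \ref{thm:main} is proved in Section 4, together with an inequality of Miyaoka type, and the bound of Theorem \ref{thm:aut} in Section 5. The last section contains the examples which show sharpness, and the fourfold of Theorem \ref{thm:CY}.

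\section{Symplectic orbifolds and their Riemann--Roch formula}

\subsection{Notations and the decomposition theorem}\label{subsec:dec}

Let $(X,\s)$ be a symplectic orbifold of dimension $2n$. Near a point $x$ it is isomorphic to $\CC^{2n}/\Gamma_x$, where the local group $\Gamma_x$ is a finite subgroup of the compact symplectic group $\Sp(n)$. A singular point is isolated exactly when $\Gamma_x$ acts freely outside the origin. The eigenvalues of $\gamma\in\Sp(n)$ come in conjugate pairs, so that
\begin{equation}\label{eq:det}
0\leq\det(1-\gamma)\leq4^n.
\end{equation}

By Campana \cite[Th\'eor\`emes 4.1 and 6.4]{Campana}, each K\"ahler class of $X$ contains a unique Ricci-flat orbifold metric, and a finite orbifold covering of $X$ is the Riemannian product of a flat torus and of simply connected compact orbifolds with holonomy $\mathrm{SU}$ or $\Sp$. Holomorphic forms are parallel, and $\s$ is non-degenerate, so there is no factor with holonomy $\mathrm{SU}(d)$, $d\geq3$. Passing to a Galois closure only changes the torus. Therefore
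\begin{equation}\label{eq:dec}
X=\widetilde X/G,\qquad \widetilde X=T\times Y_1\times\dots\times Y_k,
\end{equation}
where $T$ is a torus of dimension $2a\geq0$, the orbifold $Y_i$ has dimension $2n_i>0$ and holonomy $\Sp(n_i)$, and $G$ is a finite group of symplectic isometries. The elements of $G$ preserve the de Rham decomposition. They act on $T$ by affine maps and on $\prod Y_i$ by maps which permute the factors.

We say that a symplectic orbifold $Z$ of dimension $2n$ has \emph{full holonomy} if its holonomy group is $\Sp(n)$. This is the case $a=0$, $k=1$ of \eqref{eq:dec}. Hodge theory holds on compact K\"ahler orbifolds \cite{Baily}, so in that case $H^*(Z,\OO_Z)$ has the basis $1,\bs,\dots,\bs^n$, and $\chi(\OO_Z)=n+1$.

\subsection{Sectors}\label{subsec:sectors}

A \emph{sector} of $Z$ is a connected component $F$ of its inertia orbifold. Over a chart $U/\Gamma$, the inertia orbifold is the disjoint union of the quotients $[U^g/C(g)]$, where $g$ runs over the conjugacy classes of $\Gamma$ and $C(g)$ is the centralizer. Integrals over such a piece carry the factor $1/|C(g)|$. The element $g=1$ gives the sector $F=Z$.

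The bundle $W=T_Z|_F$ has a parallel automorphism $g$ of finite order. We write $W=\bigoplus W_\zeta$ for the decomposition into eigenbundles. The form $\s$ pairs $W_\zeta$ with $W_{1/\zeta}$, and $W_1=T_F$. Thus $F$ is a compact, totally geodesic, hyperk\"ahler orbifold. We denote its dimension by $2m$ and we put $N=\bigoplus_{\zeta\neq1}W_\zeta$.

Let $R$ be the curvature of $W$ and let $D=\frac{i}{2\pi}R$. The \emph{contribution} of $F$ is
\[
\chi_F=\int_F\frac{\td(T_F)}{\prod_{\zeta\neq1}\det\big(1-\zeta^{-1}e^{-D}\,|\,W_\zeta\big)}.
\]
For a flat orbifold line bundle $M$, Kawasaki's theorem \cite{Kawasaki} reads
\begin{equation}\label{eq:KRR}
\chi(Z,M)=\sum_F M(F)\,\chi_F,
\end{equation}
where $M(F)$ is the root of unity by which $g$ acts on $M|_F$. The zero-dimensional sectors lying over an isolated singular point $x$ have total contribution
\begin{equation}\label{eq:delta}
\delta(x)=\frac1{|\Gamma_x|}\sum_{\gamma\in\Gamma_x\setminus\{1\}}\frac1{\det(1-\gamma)}.
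\end{equation}

\section{The sign of the contribution of a sector}

In this section $Z$ has full holonomy and dimension $2n$. We rescale $\s$ so that it has the standard form in a suitable unitary frame. Our aim is to prove:

\begin{prop}\label{prop:pos}
For every sector $F$ of $Z$, including $F=Z$, the contribution $\chi_F$ is a positive real number.
\end{prop}

\subsection{A square root of the integrand}

For each root of unity $\zeta$ we define a power series without constant term:
\[
h_1(z)=\frac12\log\frac{e^{z/2}-e^{-z/2}}{z},\qquad
h_\zeta(z)=\frac12\log\frac{\zeta e^{z/2}-e^{-z/2}}{\zeta-1}\quad(\zeta\neq1).
\]
Consider the closed form
\[
v=\exp\Big(-\sum_\zeta\tr\big(h_\zeta(D)\,|\,W_\zeta\big)\Big)=1+v_1+v_2+\cdots,
\]
where $v_j$ has type $(j,j)$. The bundles $T_F$ and $N$ are symplectic, so $D$ has trace zero on each of them. It follows that
\begin{equation}\label{eq:square}
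\chi_F=\frac1{\det(1-g\,|\,N)}\int_Fv^2,\qquad\det(1-g\,|\,N)>0.
\end{equation}

Let $J$ be the second complex structure of $F$, acting on complex forms as a $\CC$-linear algebra automorphism. The curvature $2$-form of a hyperk\"ahler metric is $J$-invariant. Moreover the forms $\tr(D^j|W_\zeta)$ are real, and conjugating the coefficients of $h_\zeta(z)$ gives $h_\zeta(-z)$. Hence
\begin{equation}\label{eq:real}
Jv=v,\qquad\overline{v_j}=(-1)^jv_j.
\end{equation}

\subsection{A differential equation}

Let $\Lambda$ be the adjoint of the multiplication by $\s$ on the forms of $F$. It is the contraction with the Poisson bivector of $F$, and it commutes with $\bar\partial$.

\begin{lem}\label{lem:eq}
There is a constant $\lambda\in\CC$, depending on $(Z,\s)$ but not on $F$, such that $\Lambda v-\lambda\bs v$ is $\bar\partial$-exact.
\end{lem}

\begin{proof}
\emph{Step 1: the curvature as a Lie bracket.} View the curvature of $Z$ as a $(0,1)$-form with values in $\mathrm{Hom}(T_Z\otimes T_Z,T_Z)$. We use three standard facts, see \cite{Kapranov,HS}:
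\begin{itemize}
\item $\bar\partial R=0$;
\item $\s(R(u_1,u_2),u_3)$ is symmetric in $u_1,u_2,u_3$;
\item the cyclic sum of $R(u_1,R(u_2,u_3))$ is $\bar\partial$ of a constant multiple of $\nabla^{1,0}R$.
\end{itemize}
They are local identities, so they hold on orbifolds. They remain true when the form part is restricted to $F$ and the $u_j$ range over $W$. The tensors $R$ and $\s$ are $g$-invariant.

Let $\fg$ be the bundle $W$ placed in odd degree, and let $\fk\subset\fg$ correspond to $W_1$. With the Koszul sign rule, $\s$ becomes a non-degenerate symmetric form $(\ ,\ )$ on $\fg$. A constant multiple of $R$ becomes a skew bracket $[\ ,\ ]$ with coefficients in the $(0,*)$-forms of $F$, and
\[
c(u_1,u_2,u_3)=([u_1,u_2],u_3)
\]
is alternating. The polynomial functions of $x\in\fk$ with such coefficients are the differential forms on $F$. We choose the constant so that $\ad x=D$. The trace $\Tr$ on $\fg$ is the opposite of the usual trace on $W$, thus
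\[
v=e^f,\qquad f(x)=\sum_\zeta\Tr\big(h_\zeta(\ad x)\,|\,\fg_\zeta\big).
\]
The Laplacian $\Delta$ of $\fk$ is a universal non-zero multiple of $\Lambda$.

The Jacobi identity holds up to a $\bar\partial$-exact tensor. Every other tensor used below is $\bar\partial$-closed. An application of the Jacobi identity therefore changes an expression by a $\bar\partial$-exact form, and we denote this by $\equiv$. We write $\sum e_i\otimes e_i$ and $\sum e_a\otimes e_a$ for the tensors dual to the forms of $\fg$ and of $\fk$, and we compute as in an ordinary Lie algebra. Each step is an identity between contractions of tensors, and so is valid with the sign rule. All series are finite, because $D$ is nilpotent.

\emph{Step 2: notation.} Put
\[
r_\zeta(z)=2h_\zeta'(z)=\frac12\,\frac{\zeta e^z+1}{\zeta e^z-1}-\frac{\epsilon_\zeta}z,
\]
where $\epsilon_1=1$ and $\epsilon_\zeta=0$ for $\zeta\neq1$. Let $r$ be the operator equal to $r_\zeta(D)$ on $\fg_\zeta$. It is skew, since $r_{1/\zeta}(-z)=-r_\zeta(z)$.

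Let $\varphi$ be a family of power series in $z_1,z_2,z_3$, indexed by the triples $(\zeta_1,\zeta_2,\zeta_3)$ with product $1$. It acts on $\fg^{\otimes3}$: on $\fg_{\zeta_1}\otimes\fg_{\zeta_2}\otimes\fg_{\zeta_3}$ we replace $z_j$ by $D$ acting on the $j$-th factor. The other summands play no role, since $c$ vanishes on them. Set
\[
\langle\varphi\rangle=\sum_{i,j,l}c\big(\varphi\cdot e_i\otimes e_j\otimes e_l\big)\,c(e_i,e_j,e_l).
\]
This does not change when the indices $1,2,3$ are permuted. By the Jacobi identity $D$ preserves $c$, that is,
\begin{equation}\label{eq:sum}
\langle(z_1+z_2+z_3)\varphi\rangle\equiv0.
\end{equation}
We abbreviate $P_j=r_{\zeta_j}(z_j)$.

\emph{Step 3: first derivatives.} We have
\[
\partial_af=\tfrac12\Tr(r\ad e_a)=\tfrac12(e_a,\rho),\qquad\rho=\sum_i[re_i,e_i].
\]
The vector $\rho$ is $g$-invariant, so it lies in $\fk$. The Jacobi identity gives
\[
(\rho,\rho)\equiv\sum_{i,j}([re_i,re_j],[e_i,e_j])-\sum_{i,j}([re_i,e_j],[e_i,re_j]).
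\]
As $r$ is skew, the second sum is the opposite of the first. Therefore
\begin{equation}\label{eq:first}
\sum_a(\partial_af)^2=\tfrac14(\rho,\rho)\equiv\tfrac12\langle P_1P_2\rangle.
\end{equation}

\emph{Step 4: second derivatives.} One has $\partial_aD^d=\sum_{s+t=d-1}D^s(\ad e_a)D^t$. If $\pi_\zeta$ is the projection onto $\fg_\zeta$, then
\[
\Tr\big(D^s(\ad e_a)D^t\pi_\zeta\ad e_a\big)
=-\sum_{i,j}c\big(e_a,D^t\pi_\zeta e_j,(-D)^se_i\big)\,c(e_a,e_j,e_i).
\]
We sum over $a,s,t$, using $\sum_{s+t=d-1}z_2^t(-z_3)^s=(z_2^d-(-z_3)^d)/(z_2+z_3)$. When $\zeta_1=1$ we have $r_{\zeta_2}(-z_3)=-P_3$, and so
\begin{equation}\label{eq:second}
\Delta f=-\tfrac12\langle Q_1\rangle,\qquad Q_1=\epsilon_{\zeta_1}\frac{P_2+P_3}{z_2+z_3}.
\end{equation}
Here $Q_1$ is a power series. We define $Q_2$ and $Q_3$ by cyclic permutation.

\emph{Step 5: the addition formula.} Adding \eqref{eq:first} and \eqref{eq:second} and symmetrizing, we get
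\[
\Delta v\equiv\tfrac16\langle\Phi\rangle\,v,\qquad\Phi=P_1P_2+P_2P_3+P_3P_1-Q_1-Q_2-Q_3.
\]
Restrict $\Phi$ to the plane $z_1+z_2+z_3=0$. Put $t_j=\zeta_je^{z_j}$ and
\[
K_j=P_j+\frac{\epsilon_{\zeta_j}}{z_j}=\frac12\,\frac{t_j+1}{t_j-1}.
\]
On that plane $Q_1=-\epsilon_{\zeta_1}(P_2+P_3)/z_1$, hence
\[
\Phi=\sum_{j<l}K_jK_l-\sum_{j<l}\frac{\epsilon_{\zeta_j}\epsilon_{\zeta_l}}{z_jz_l}.
\]
If two of the $\zeta_j$ equal $1$, so does the third, and the last sum is $(z_1+z_2+z_3)/z_1z_2z_3$. Thus that sum is always zero. Since $t_1t_2t_3=1$, the first sum equals $-\frac14$.

It follows that $\Phi+\frac14$ is divisible by $z_1+z_2+z_3$, and \eqref{eq:sum} yields
\[
\Delta v\equiv-\tfrac1{24}\langle1\rangle\,v.
\]
In the $(0,2)$-form $\langle1\rangle=\sum c(e_i,e_j,e_l)^2$ the contractions run over the whole of $T_Z$, and $g$ does not appear. It is therefore the restriction to $F$ of a $\bar\partial$-closed form on $Z$ which does not depend on $F$. We conclude because $H^2(Z,\OO_Z)=\CC\bs$.
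\end{proof}

The operators $J$, $\Lambda$ and the multiplication by $\bs$ are parallel, so they commute with the Hodge Laplacian. The harmonic representative $w$ of $v$ thus satisfies, at each point of $F$,
\begin{equation}\label{eq:harm}
\Lambda w=\lambda\bs w,\qquad Jw=w,\qquad\overline{w_j}=(-1)^jw_j,\qquad w_0=1,
\end{equation}
where $w=\sum w_j$ with $w_j$ of type $(j,j)$.

\subsection{A sum of squares}

We now work in the exterior algebra at one point of $F$. Choose a unitary coframe with $\s=\sum_{j=1}^m\xi_{2j-1}\xi_{2j}$, $J\xi_{2j-1}=\bar\xi_{2j}$ and $J\xi_{2j}=-\bar\xi_{2j-1}$. The form $(\s\bs)^m$ is a positive volume form, and we use it to compare forms of top degree. We call a form \emph{primitive} if it is killed by $\Lambda$ and by its conjugate $\bar\Lambda$. If $u$ has type $(p,q)$ and $\Lambda u=0$, the usual $\mathfrak{sl}_2$ relations give
\begin{equation}\label{eq:sl2}
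\Lambda(\s^iu)=i(m-p-i+1)\s^{i-1}u,\qquad\s^{m-p+1}u=0.
\end{equation}

\begin{lem}\label{lem:HR}
If $u\neq0$ is primitive of type $(p,p)$, then $(-1)^pu\wedge J\bar u\wedge(\s\bs)^{m-p}>0$.
\end{lem}

\begin{proof}
The primitive $(p,0)$-forms are an irreducible representation of $\Sp(m)$. By Schur's lemma they satisfy $\alpha\wedge J\bar\beta\wedge\s^{m-p}=\kappa\langle\alpha,\beta\rangle\s^m$ for a constant $\kappa$. The choice $\alpha=\beta=\xi_1\xi_3\cdots\xi_{2p-1}$ shows that $\kappa\neq0$. Write $u=\sum M_{bc}\,\alpha_b\wedge\bar\alpha_c$, where $(\alpha_b)$ is an orthonormal basis of these forms. Exchanging the two middle factors gives
\[
u\wedge J\bar u\wedge(\s\bs)^{m-p}=(-1)^p|\kappa|^2\sum|M_{bc}|^2(\s\bs)^m.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lambda}
The constant $\lambda$ is real and positive.
\end{lem}

\begin{proof}
Since $\lambda$ does not depend on the sector, we take $F=Z$. In a unitary frame, $v_2=-\frac1{48}\tr D^2=-\frac1{48}\sum D_{bc}\wedge\overline{D_{bc}}$. The $D_{bc}$ are $J$-invariant $(1,1)$-forms, they are primitive for reasons of degree, and they do not all vanish identically. By Lemma \ref{lem:HR}, $\int_Zv_2(\s\bs)^{n-1}>0$.

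On the other hand $w_2-\frac\lambda n\s\bs$ is killed by $\Lambda$, hence by $\s^{n-1}$. So that integral equals $\frac\lambda n\int_Z(\s\bs)^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
There is a unique decomposition
\[
w=\sum\s^i\bs^j\,u^{p,q}_{i,j},\qquad0\leq i\leq m-p,\quad0\leq j\leq m-q,
\]
with $u^{p,q}_{i,j}$ primitive of type $(p,q)$. By \eqref{eq:harm} and \eqref{eq:sl2},
\[
i(m-p-i+1)\,u^{p,q}_{i,j}=\lambda\,u^{p,q}_{i-1,j-1}\qquad(i\geq1),
\]
where the right side is zero for $j=0$. Hence $u^{p,q}_{i,j}=0$ for $i>j$. Applying $J$ to \eqref{eq:harm} gives $\bar\Lambda w=\lambda\s w$, so the terms with $i<j$ vanish too. As $w$ is a sum of forms of type $(j,j)$, only terms with $p=q$ remain. With $u_p=u^{p,p}_{0,0}$ and $s=m-p$, we obtain
\[
w=\sum_{p=0}^m\sum_{i=0}^s\lambda^i\frac{(s-i)!}{i!\,s!}(\s\bs)^iu_p.
\]
By uniqueness and \eqref{eq:harm}, we have $u_0=1$ and $J\bar u_p=(-1)^pu_p$.

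For $p>p'$, a product $u_pu_{p'}(\s\bs)^e$ of top degree has $e>m-p$, so it vanishes by \eqref{eq:sl2}. The part of top degree of $w^2$ is therefore
\[
\sum_{p=0}^m\frac{(m-p+1)\lambda^{m-p}}{(m-p)!^2}\;u_p^2\,(\s\bs)^{m-p}.
\]
By Lemmas \ref{lem:HR} and \ref{lem:lambda} each term is non-negative, and the term $p=0$ is positive. Thus $\int_Fv^2=\int_Fw^2>0$, and \eqref{eq:square} gives the result.
\end{proof}

\subsection{Isolated fixed points}

For a symplectic automorphism $h$ of finite order of a symplectic orbifold, we put
\[
\ell(h)=\sum_y\frac1{\det(1-dh_y)},
\]
where $y$ runs over the smooth points which are isolated fixed points of $h$.

\begin{cor}\label{cor:lef}
If $h$ acts on an orbifold $Y$ of dimension $2n$ with full holonomy, then $\ell(h)\leq n+1$.
\end{cor}

\begin{proof}
Let $e$ be the order of $h$. If $e=1$ then $\ell(h)=0$. Otherwise we use an invariant K\"ahler class, so that $Z=Y/\langle h\rangle$ has full holonomy. The local groups of $Z$ map to $\langle h\rangle$, so each sector lies over an element of $\langle h\rangle$.

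A character $\psi$ of $\langle h\rangle$ defines a flat line bundle on $Z$. Since $h$ acts trivially on $H^*(Y,\OO_Y)$, its Euler characteristic is $n+1$ for $\psi=1$ and $0$ otherwise. By \eqref{eq:KRR} and Fourier inversion, the contributions of the sectors lying over $h$ add up to $(n+1)/e$. Each point $y$ gives such a sector, with contribution $1/(e\det(1-dh_y))$. The other contributions are positive by Proposition \ref{prop:pos}.
\end{proof}

\section{Existence of Kummer structures}

Let $X$ be any symplectic orbifold of dimension $2n$. We keep the notations of \eqref{eq:dec}, and we denote by $\Sigma$ the set of isolated singular points of $X$. When $k=0$ we divide $T$ by the translations contained in $G$, so that $G$ acts faithfully on the tangent space of $T$.

\subsection{An inequality of Miyaoka type}

For $g\in G$, let $g_T$ be the linear part of its action on $T$, and let $L(g)=\sum(-1)^q\tr(g\,|\,H^q(\widetilde X,\OO))$. The element $g$ permutes the symplectic forms of the $Y_i$. By the K\"unneth formula,
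\begin{equation}\label{eq:L}
L(g)=\det(1-g_T)\prod_{\text{cycles}}(n_i+1)\geq0,\qquad\chi(\OO_X)=\frac1{|G|}\sum_{g\in G}L(g).
\end{equation}
The product has one factor for each cycle of the permutation of the $Y_i$.

\begin{lem}\label{lem:lL}
For every $g\in G$ one has $\ell(g)\leq L(g)$.
\end{lem}

\begin{proof}
Both sides are products over $T$ and over the cycles. On $T$ there are $\det(1-g_T)^2$ isolated fixed points, so the two factors are equal. Consider a cycle of length $e$ containing $Y_i$. The smooth isolated fixed points of $g$ on the product of these $e$ factors correspond to those of $g^e$ on $Y_i$, and the determinants agree. We conclude by Corollary \ref{cor:lef}.
\end{proof}

\begin{lem}\label{lem:smooth}
Suppose that $X$ does not have full holonomy. Then a point $x\in\Sigma$ has $|G|/|\Gamma_x|$ preimages in $\widetilde X$. They are smooth points, with stabilizer $\Gamma_x$.
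\end{lem}

\begin{proof}
The covering is \'etale over the smooth locus of $X$, so a preimage of $x$ is a smooth point or an isolated singular point. But $\widetilde X$ is a torus or a product of at least two spaces of positive dimension, and so has no isolated singular point.
\end{proof}

\begin{prop}\label{prop:Miyaoka}
With $\delta$ as in \eqref{eq:delta}, one has
\[
\sum_{x\in\Sigma}\delta(x)\leq\chi(\OO_X).
\]
The inequality is strict when $X$ has full holonomy. If all singular points of $X$ are isolated, equality holds if and only if $a>0$.
\end{prop}

\begin{proof}
If $X$ has full holonomy, we apply \eqref{eq:KRR} to $\OO_X$ and use Proposition \ref{prop:pos}. The sector $F=X$ makes the inequality strict. Otherwise Lemmas \ref{lem:smooth} and \ref{lem:lL} give
\[
\sum_{x\in\Sigma}\delta(x)\leq\frac1{|G|}\sum_{g\neq1}\ell(g)\leq\frac1{|G|}\sum_{g\in G}L(g)=\chi(\OO_X).
\]
Suppose in this second case that all singular points are isolated. Then $\widetilde X$ is smooth by Lemma \ref{lem:smooth}. By \eqref{eq:KRR} the difference of the two sides is $\int_X\td(T_X)=L(1)/|G|$, which vanishes exactly when $a>0$.
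\end{proof}

\begin{rem}
For a Du Val point with Milnor number $\mu$ one has $12\,\delta(x)=\mu+1-1/|\Gamma_x|$. For K3 surfaces, Proposition \ref{prop:Miyaoka} is thus Miyaoka's inequality \cite{Miyaoka}, with its known case of equality \cite{Roulleau}.
\end{rem}

\subsection{Case of $16^n$ points}

We prove parts (1) and (3) of Theorem \ref{thm:main}. By \eqref{eq:det},
\[
\delta(x)\geq\Big(1-\frac1{|\Gamma_x|}\Big)\frac1{4^n}\geq\frac1{2\cdot4^n},
\]
with equality throughout only for $\Gamma_x=\{\pm1\}$. Proposition \ref{prop:Miyaoka} gives
\begin{equation}\label{eq:count}
|\Sigma|\leq2\cdot4^n\chi(\OO_X).
\end{equation}
The average of $\det(1-g_T)$ over $G$ is the alternating sum of the dimensions of the spaces of invariant holomorphic forms on $T$. For $a\geq1$ it is at most $2^{2a-1}$, the dimension of the space of forms of even degree. As $n_i+1\leq2^{n_i}$, formula \eqref{eq:L} implies
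\begin{equation}\label{eq:chi}
\chi(\OO_X)\leq2^{n+a-1}\ \text{ if }a\geq1,\qquad\chi(\OO_X)\leq2^n\ \text{ if }a=0.
\end{equation}

Suppose $k\geq1$, so that $a\leq n-1$. If $n\geq2$, then $\chi(\OO_X)\leq2^{2n-2}$ and $|\Sigma|\leq\frac12 16^n$. This proves (3), apart from the optimality, for which see Section \ref{subsec:half}. If $n=1$, then $X$ has full holonomy, \eqref{eq:count} is strict, and $|\Sigma|<16$.

Suppose $k=0$. Then \eqref{eq:count} and \eqref{eq:chi} give $|\Sigma|\leq16^n$. If equality holds, every $x\in\Sigma$ has local group $\{\pm1\}$. Only one element of $G$ has linear part $-1$, and it has $16^n$ fixed points. It fixes the $|G|/2$ preimages of each point of $\Sigma$, hence $|G|=2$. Taking a fixed point as origin, we find $X=T/\langle-1\rangle$. The converse is clear.\qed

\subsection{Case of $9^n$ points}

We prove part (2). Let $\nu$ be the number of $x\in\Sigma$ with $|\Gamma_x|=3$. A generator $\gamma$ of such a group has each primitive cube root of unity as an eigenvalue of multiplicity $n$. So $\det(1-\gamma)=3^n$ and $\delta(x)=2/3^{n+1}$. We shall use the inequality
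\begin{equation}\label{eq:elem}
d+1\leq\tfrac23\,3^d\qquad(d\geq1).
\end{equation}

If $X$ has full holonomy, Proposition \ref{prop:Miyaoka} gives $\nu<\frac12(n+1)3^{n+1}\leq9^n$.

Otherwise, let $S\subset G\setminus\{1\}$ be the set of the generators of the stabilizers of the preimages of our $\nu$ points. We count the pairs formed by a preimage and a generator of its stabilizer. By Lemmas \ref{lem:smooth} and \ref{lem:lL},
\[
\tfrac23|G|\,\nu\leq3^n\sum_{g\in S}\ell(g)\leq3^n\sum_{g\in S}L(g).
\]
For $g\in S$ one has $1+g_T+g_T^2=0$, so $\det(1-g_T)=3^a$. By \eqref{eq:L} and \eqref{eq:elem}, $L(g)\leq(\frac23)^k3^n$. Therefore
\begin{equation}\label{eq:nu}
\nu\leq\frac32\,\frac{|S|}{|G|}\Big(\frac23\Big)^k9^n.
\end{equation}
If $k\geq1$, this is less than $9^n$, because $|S|<|G|$.

Suppose $k=0$. The elements of $S$ have trace $-n$ on the tangent space of $T$. Any other element has a trace whose real part is at most $2n$, with equality only for the identity. The sum of all the traces is non-negative, so
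\[
0\leq-n|S|+2n(|G|-|S|).
\]
Thus $|S|\leq\frac23|G|$, and $\nu\leq9^n$ by \eqref{eq:nu}. If $\nu=9^n$, then $|S|=\frac23|G|$ and $G\setminus S=\{1\}$. So $G$ has order $3$, and $X$ is a generalized Kummer variety of order $3$. The converse is clear.\qed

\begin{rem}
For $n\geq2$ the analogue of Shioda's question has a positive answer, by a standard argument. The varieties of Theorem \ref{thm:main} (1) and (2) are then terminal with trivial canonical class. A bimeromorphic map between two of them is thus an isomorphism in codimension one, and it identifies the fundamental groups of their smooth loci. It lifts to the coverings defined by the translation subgroups, so the tori are isomorphic.
\end{rem}

\section{Symplectic automorphisms of prime order}

Let $Y$ be as in Theorem \ref{thm:aut}, let $h$ be symplectic of prime order $p$, and let $\zeta=e^{2i\pi/p}$. The powers $h^j$, $1\leq j\leq p-1$, have the same fixed locus. For a component $F$ of that locus, of dimension $2m$, let $\theta_F(j)$ be its term in the holomorphic Lefschetz formula for $h^j$ and $\OO_Y$. Then
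\begin{equation}\label{eq:AB}
\sum_F\theta_F(j)=n+1.
\end{equation}
The number $\theta_F(j)$ is $p$ times the contribution of a sector of $Y/\langle h\rangle$, so it is positive by Proposition \ref{prop:pos}.

\begin{lem}\label{lem:int}
The $\theta_F(j)$ are the Galois conjugates of $\theta_F(1)\in\QQ(\zeta)$, and $(1-\zeta)^{2n}\theta_F(1)$ belongs to $\ZZ[\zeta]$.
\end{lem}

\begin{proof}
Decompose the conormal bundle of $F$ into eigenbundles $E_\eta$ of rank $e_\eta$, indexed by the $p$-th roots of unity $\eta\neq1$, so that
\[
\theta_F(j)=\chi\Big(F,\prod_\eta\lambda_{-\eta^j}(E_\eta)^{-1}\Big),\qquad\lambda_t(E)=\sum_d t^d\,[\wedge^dE].
\]
The inverses are taken in $K(F)\otimes\QQ(\zeta)$. This proves the first assertion. In terms of Grothendieck's $\gamma$-operations,
\[
\lambda_{-\eta}(E_\eta)^{-1}=(1-\eta)^{-e_\eta}\sum_{d\geq0}\Big(\frac{-\eta}{1-\eta}\Big)^d\gamma^d(e_\eta-E_\eta).
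\]
The class $\gamma^d(e_\eta-E_\eta)$ lies in $K(F)$, and its Chern character vanishes in complex degrees less than $d$. In the product over $\eta$, only the terms of total degree at most $2m$ therefore contribute. Each $(1-\eta)/(1-\zeta)$ is a unit, and $\sum e_\eta=2n-2m$. So the denominator divides $(1-\zeta)^{2n}$.
\end{proof}

The norm of $1-\zeta$ is $p$, and the norm of a non-zero algebraic integer has absolute value at least $1$. Hence $\prod_j\theta_F(j)\geq p^{-2n}$. All the factors are positive, so the inequality between the arithmetic and geometric means gives
\[
\frac1{p-1}\sum_{j=1}^{p-1}\theta_F(j)\geq p^{-2n/(p-1)}.
\]
Summing over $F$ and using \eqref{eq:AB}, we obtain the bound of Theorem \ref{thm:aut}.

\section{Examples}

\subsection{Case of $\frac12 16^n$ points}\label{subsec:half}

Let $n\geq2$. Take a symplectic torus $T$ of dimension $2n-2$ and a K3 surface $Y$ with a symplectic involution $\iota$. The involution $(-1,\iota)$ of $T\times Y$ has $8\cdot16^{n-1}$ fixed points. The quotient is a symplectic orbifold with $\frac12 16^n$ isolated singular points. Its universal orbifold covering is $\CC^{2n-2}\times Y$, so it is not a torus quotient. This completes the proof of Theorem \ref{thm:main}.

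\subsection{Case $n=p-1$}

Let $A$ be an abelian surface. Beauville's manifold $K_{p-1}(A)$ \cite{Beauville} parametrizes the subschemes of length $p$ of $A$ with sum zero, and has dimension $2(p-1)$. The translation by a point $\tau$ of order $p$ acts on it symplectically.

Since $\tau$ acts freely on $A$, a fixed subscheme is an orbit $x+\langle\tau\rangle$, with $px+\frac12p(p-1)\tau=0$. There are $p^4$ such points $x$, hence $p^3$ fixed points. For $n=p-1$ the bound of Theorem \ref{thm:aut} is $p\cdot p^2$, so it is attained.

\subsection{A fourfold with $352$ singular points}

We prove Theorem \ref{thm:CY}. We first construct a threefold with trivial canonical class and an involution with $88$ isolated fixed points. We then apply the construction of Borcea and Voisin, see \cite{Voisin}. This way of producing singular points is familiar in string theory, where the isolated fixed points are called O3-planes.

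Consider the reflexive simplex with vertices
\[
(-1,-1,-1),\quad(3,-1,-1),\quad(-1,3,-1),\quad(-1,-1,3).
\]
The toric threefold defined by the cones over its faces has a smooth projective crepant toric resolution $B$ \cite{Batyrev}. Each of the four facets is divided into $16$ triangles, so the torus has $64$ fixed points on $B$.

The system $|-K_B|$ has no base point. Let $H$ be a general member, and let $\Delta$ be the sum of $H$ and of the toric boundary. This is a divisor with simple normal crossings in $|-2K_B|$. The sum of the torus-invariant curves represents $c_2(B)$, so $H$ meets these curves in $c_1(B)c_2(B)=24$ points. Hence $\Delta$ has $64+24=88$ triple points.

Let $B'\to B$ be the normalized blow-up of the ideal of functions which vanish to order at least $2$ along each double curve of $\Delta$. Away from the triple points it is the usual blow-up of these curves. At a triple point, where $\Delta=\{xyz=0\}$, the ideal is $(xyz,x^2y^2,y^2z^2,z^2x^2)$. Its normalized blow-up is toric, with four maximal cones:
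\[
\langle e_i,\,e_i+e_j,\,e_i+e_l\rangle\quad(\{i,j,l\}=\{1,2,3\}),\qquad\langle e_1+e_2,\,e_2+e_3,\,e_3+e_1\rangle.
\]
The first three are smooth, and the last one gives a point of type $\CC^3/\langle-1\rangle$. Thus $B'$ has $88$ singular points, and the strict transform $\Delta'$ of $\Delta$ is smooth and avoids them. Each exceptional divisor has discrepancy $1$, and has multiplicity $2$ in the pull-back of $\Delta$. So $\Delta'\in|-2K_{B'}|$.

The divisor $\Delta'$ defines a double cover
\[
Y=\mathrm{Spec}\big(\OO_{B'}\oplus\OO_{B'}(K_{B'})\big)\to B'.
\]
At a singular point $K_{B'}$ generates the local class group, and the cover is locally $\CC^3\to\CC^3/\langle-1\rangle$. Hence $Y$ is smooth. By duality the direct image of $K_Y$ is $\OO_{B'}(K_{B'})\oplus\OO_{B'}$, so $Y$ has a non-zero $3$-form which is anti-invariant under the covering involution $\iota$. That form vanishes nowhere, since $2K_Y$ is trivial. The fixed locus of $\iota$ consists of a smooth divisor $\Delta''$ and of $88$ isolated points.

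Let $E$ be an elliptic curve. The involution $(\iota,-1)$ preserves the volume form of $Y\times E$. Its fixed locus is the disjoint union of $\Delta''\times E[2]$, which has codimension $2$, and of $4\cdot88=352$ points. Along the first part the quotient has transversal $\mathbf{A}_1$ singularities, and one blow-up resolves them crepantly. The resulting fourfold is projective, has trivial canonical class, and has exactly $352$ singular points, all of type $\CC^4/\langle-1\rangle$.\qed

\end{document}
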